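\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\tri}{\triangleright}
\newcommand{\pD}{{}^{\mathrm{p}}\!D}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sur}{sur}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
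\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Prob}{Prob}

\begin{document}
\title[Universality of Cohen--Lenstra moments]{Universality of Cohen--Lenstra Moments for \'Etale Group Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lipnowski and Tsimerman attached a moment of the family of hyperelliptic Jacobians over $\F_q$ to each finite \'etale group scheme $G$ with a section of $\wedge^2G(1)$, and showed that it is close to $1$ when $q$ and the genus are large. We prove that this moment is universal. Sample the curve $y^2=f(x)$ by drawing the coefficients of $f$ independently from arbitrary distributions in which no value has probability above $q^{-0.999}$. Then, for fixed large $q$, the moment converges to $1$ exponentially fast in the genus. The exponent $0.999$ cannot be replaced by $1/2$. The same limit holds on every affine subspace of small linear codimension that contains a squarefree polynomial.
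\end{abstract}
\maketitle

\section{Introduction}

Let $\ell$ be an odd prime. Cohen and Lenstra \cite{CL} predicted that a finite abelian $\ell$-group $B$ occurs as the $\ell$-part of the class group of an imaginary quadratic field with probability proportional to $1/\#\Aut(B)$. The corresponding prediction for moments is that the class group has on average one surjection onto each $B$. Ellenberg, Venkatesh and Westerland \cite{EVW} used homological stability to prove an approximate version over $\F_q(x)$.

\subsection{\'Etale group schemes and symplectic pairings}
Let $q$ be a power of an odd prime $p$, and put $n=2g+1$. For $f\in\F_q[x]$ monic and squarefree of degree $n$, let $J_f$ be the Jacobian of $y^2=f(x)$. Let $G$ be a finite commutative \'etale group scheme over $\F_q$ whose order $N$ is odd and prime to $q$. Let $\omega_G\in(\wedge^2G)(1)(\F_q)$, in the notation of \cite[\S4]{LT}. Write $\sur(f)$ for the number of surjections $J_f[N]\to G$ which carry the Weil pairing to $\omega_G$.

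Lipnowski and Tsimerman \cite[Theorem 1.1]{LT} averaged $\sur(f)$ over all $f$, for $N$ a prime power. They proved that the upper and lower limits of this average as $g\to\infty$ tend to $1$ as $q\to\infty$. Landesman and Levy \cite{LL} then computed the stable homology of the relevant Hurwitz spaces. Their theorem implies that the limit is exactly $1$ once $q$ is large in terms of $N$. Ma \cite{Ma} has since obtained explicit power savings for the moments of class groups.

\subsection{Universality}
In these results $f$ is uniformly distributed. On the random matrix side uniformity is known to be irrelevant: Wood \cite{Wood} showed that the cokernel of a matrix with independent entries follows the Cohen--Lenstra law as long as the entries are not too concentrated. We prove a statement of this kind for the curves themselves.

Fourier analysis alone does not suffice. If each coefficient is confined to a typical half of $\F_q$, the Fourier transform of the law of $f$ has $\ell^1$-norm roughly $q^{n/2}$. This would use up even square-root cancellation in the exponential sums attached to $\sur(f)$.

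\subsection{Results}

\begin{thm}\label{main}
For every odd $N$ there are $\sigma>0$, $q_0$ and $g_0$ with the following property. Let $q\ge q_0$ and $g\ge g_0$, and let $(G,\omega_G)$ be as above. Let $f=x^n+c_{n-1}x^{n-1}+\dots+c_0$, where the $c_i$ are independent random elements of $\F_q$ with
\[
\Prob(c_i=a)\le q^{-0.999}\qquad\text{for all $i$ and all $a\in\F_q$.}
\]
Then $f$ is squarefree with positive probability, and
\[
\bigl|\,\E[\sur(f)\mid f\text{ squarefree}]-1\,\bigr|\le q^{-\sigma g}.
\]
\end{thm}

Uniform coefficients give back the theorem of \cite{LT}, in the sharpened form that follows from \cite{LL}. But one may also require, for instance, that all coefficients be squares, or primitive roots, or lie in arbitrary sets of size at least $q^{0.999}$. The exponent does not depend on $G$. We can also impose a linear number of exact conditions.

\begin{thm}\label{subspace}
The constants in Theorem \ref{main} can be chosen so that the following holds as well. Let $\mathcal F$ be a set of at least $q^{(1-\sigma)n}$ monic polynomials of degree $n$ which is either an affine subspace over $\F_q$ or a box $\{c_i\in S_i\text{ for all }i\}$. If $\mathcal F$ has a squarefree member, then the average of $\sur(f)$ over its squarefree members is within $q^{-\sigma g}$ of $1$.
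\end{thm}

Theorem \ref{main} is false with $1/2$ in place of $0.999$, because of subfields (Proposition \ref{subfield}). It is natural to ask whether every exponent above $1/2$ works, and we have not been able to decide this. Nor do we remove the dependence of $q_0$ on $N$, which is open already for uniform coefficients \cite{Ell}.

\subsection{Plan of the paper}
\begin{itemize}
\item In \S2 we set up the sheaves and prove a Lefschetz theorem for cones. Homogeneity is used in a similar way in Sawin's work on short intervals \cite{Saw}.
\item In \S3 we extend the theorem of \cite{LL} to punctured planes with rank one twists. Results of this kind appear in \cite{LL2}; we give a direct proof with the uniformity we need. It adapts a contracting homotopy from \cite{LL} and an averaging argument from \cite{EG}.
\item In \S4 we bound all Fourier coefficients of $\sur(f)-1$.
\item In \S5 we show that these coefficients form a matrix with nearly orthogonal columns, and deduce both theorems. The treatment of the major arcs is in the style of the Fourier estimates for restricted coefficients in \cite{BKK}.
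\item In \S6 we give an application to class groups, and the subfield obstruction.
\end{itemize}
Throughout, $n$ is large in terms of $N$, and $C$ denotes a constant depending only on $N$ which may change from line to line.

\section{Sheaves on configuration spaces}

\subsection{The moment sheaf}\label{setup}
Let $\Fb$ be an algebraic closure of $\F_q$ and put $A=G(\Fb)$. Sheaves have coefficients in $\overline{\mathbb Q}_\lambda\cong\C$ with $\lambda\ne p$, and cohomology is geometric. Let $\Conf_m$ be the space of monic squarefree polynomials of degree $m$. For a finite set $\Sigma\subset\A^1$, let $\Conf_m^\Sigma$ consist of those with no root in $\Sigma$.

The surjections counted by $\sur(f)$ form a finite \'etale cover $Y\to\Conf_n$. It is geometrically connected for large $g$ by \cite[\S4.3]{LT}. That argument applies to every odd $N$, one prime at a time, because the monodromy group on $J_f[N]$ is $\mathrm{Sp}_{2g}(\Z/N)$ \cite{AC}. Let $\cL$ be the pushforward of the constant sheaf from $Y$, modulo constants. It is self-dual, has finite monodromy, and has no geometric invariants. Its trace function, extended by zero, is
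\[
t(f)=\begin{cases}\sur(f)-1&\text{if $f$ is squarefree,}\\0&\text{otherwise.}\end{cases}
\]

Over $\Fb$, the cover $Y$ is a component of $\Hom(J_f[N],A)$, which is defined over $\Z[1/2N]$. Over $\C$ the latter corresponds to $A^n$ modulo simultaneous translation \cite[\S8]{EVW}. Here the generator $\sigma_i$ of the braid group $B_n$ acts by
\begin{equation}\label{hurwitz}
(a_i,a_{i+1})\longmapsto(a_i\tri a_{i+1},\,a_i),\qquad a\tri b=2a-b .
\end{equation}

The ordered cover of $\Conf_m^\Sigma$ has a compactification $\overline X$ with normal crossings boundary \cite{FM}. It is obtained from $(\PP^1)^m$ by successively blowing up the loci where some coordinates agree with each other or with a point of $\Sigma\cup\{\infty\}$. It lifts to the Witt ring of $\Fb$. Hence covers which lift are tame along the boundary, and they have the same components and Betti numbers as over $\C$ \cite[Proposition 7.7]{EVW}. In this way $\cL$ corresponds to a summand of $\C[A^n]$ without invariants.

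If $U/\F_q$ is smooth of pure dimension $d$ and $\cM$ is lisse with finite monodromy, the trace formula and Poincar\'e duality give
\begin{equation}\label{trace}
q^{-d}\sum_{x\in U(\F_q)}\tr(\Frob_x\mid\cM)=\sum_i(-1)^i\tr\bigl(\Frob^{-1}\mid H^i(U,\cM^\vee)\bigr).
\end{equation}
The eigenvalues in the $i$th term have absolute value at most $q^{-i/2}$ \cite{Del}.

\subsection{Local structure}
Regard a nonzero polynomial of degree at most $n$ as an effective divisor of degree $n$ on $\PP^1$, that is, as a point of $\PP^n$. Let $\sing(F)$ be the part of the divisor $F$ supported at its multiple points and at $\infty$. The locus $\deg\sing(F)\ge k$ is closed, of codimension at least $k/2$.

Write $F_0=d_0+u_0$ with $d_0=\sing(F_0)$ of degree $e$. Addition of divisors is \'etale at $(d_0,u_0)$. So on the strict henselization $S$ of $\PP^n$ at $F_0$ we have a decomposition $F=d(F)+u(F)$, with $d\colon S\to\Sym^e\PP^1$.

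\begin{lem}\label{local}
Over $S$, the open set $\Conf_n$ and the sheaf $\cL$ are pulled back along $d$ from the slice $u=u_0$.
\end{lem}

\begin{proof}
This is clear for the open set. The part of $\overline X$ over $S$ is a disjoint union of copies of the pullback, along $d$, of the compactification for $e$ points. Consider a tame cover of its interior. By Abhyankar's lemma, its normalization over $\overline X\times_{\PP^n}S$ stays normal on restriction to the slice. The normalization and its restriction are proper over henselian bases and have the same closed fibre. Thus the cover and its restriction have the same connected components.

Apply this to the scheme of isomorphisms between $Y$ and the pullback of $Y|_{u=u_0}$. The identity on the slice extends uniquely. By uniqueness the extension descends from the ordered cover.
\end{proof}

\subsection{A Lefschetz theorem for cones}
Let $\Gm$ act linearly with positive weights on an affine space $X$. Let $j\colon U\to X$ be an invariant affine open subset and $\cM$ an equivariant lisse sheaf on $U$. Let $\iota\colon X_0\to X$ be an invariant linear subspace, and write $j_0\colon U\cap X_0\to X_0$.

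Call $x\in X_0$ \emph{transverse} if, on an \'etale neighbourhood of $x$ in $X$, the pair $(U,\cM)$ is pulled back along a smooth morphism whose restriction to $X_0$ is also smooth.

\begin{lem}\label{cone}
Suppose that all points are transverse outside a closed subset of codimension at least $c$ in $X_0$. Then $H^i(U,\cM)\to H^i(U\cap X_0,\cM)$ is an isomorphism for $i<c-1$.
\end{lem}

\begin{proof}
Let $d=\dim X$ and $m=d-\dim X_0$, and let $\mathcal C$ be the cone of $\iota^*Rj_*\cM\to Rj_{0*}\cM$. The complexes $Rj_*\cM[d]$ and $Rj_{0*}\cM[d-m]$ are perverse. Restriction to a Cartier divisor lowers perverse degree by at most one \cite[\S4.1]{BBD}. Hence $\mathcal C[d]\in\pD^{\ge-m-1}$. By smooth base change, the support of $\mathcal C$ has dimension at most $d-m-c$. It follows that $\mathcal C$ has no cohomology sheaves in degrees below $c-1$.

It remains to identify $H^*(X,Rj_*\cM)$ with $H^*(X_0,\iota^*Rj_*\cM)$. By the contraction principle for equivariant complexes \cite{Spr}, both are the stalk at the origin.
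\end{proof}

\subsection{Betti numbers}

\begin{lem}\label{betti}
Let $X$ be an affine space of dimension at most $3n$. Let $F_1,\dots,F_r$, with $r\le4$, be affine-linear maps from $X$ to the monic polynomials of degree $n$, and let $U\subset X$ be the locus where all $F_j$ are squarefree. Let $\cK$ be the Artin--Schreier sheaf of a linear form on $X$, possibly zero. Then
\[
\sum_i\dim H^i\Bigl(U,\cK\otimes\bigotimes_jF_j^*\cL\Bigr)\le C^n .
\]
\end{lem}

\begin{proof}
We use Katz's bound \cite[Theorem 12]{Katz}. If a variety is defined by $a$ equations in $b$ variables, and the equations and the phase of an Artin--Schreier sheaf have degree at most $\delta$, then the sum of the compactly supported Betti numbers is at most $c(\delta)^{a+b}$, with $c(\delta)$ depending only on $\delta$.

Geometrically, $\cL$ is a summand of the pushforward of the constant sheaf from a bounded fibre power of $J_f[N]$. A point of $J_f$ has a unique Mumford representative $I=(u,y-v)$, where $u$ is monic of degree $e\le g$, $\deg v<e$, and $v^2-f=uw$. We have $I^N=(u^N,(y-v)^N)$. So the point is $N$-torsion exactly when the coordinate ring of the affine curve contains elements with
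\[
\phi\phi_1=u^N,\qquad \phi\phi_2=(y-v)^N,
\]
where $\phi$ has leading coefficient $1$ and a pole of order exactly $Ne$. Also, $f$ is squarefree exactly when $w_1f+w_2f'=1$ for some $w_1,w_2$ of degree less than $n$.

For fixed $e$, all these unknowns are determined by the point and vary algebraically with it. Thus the relevant cover of $U$ has $n^{O_N(1)}$ strata, each defined in $O_N(n)$ variables by $O_N(n)$ equations of degree $O_N(1)$. Apply Katz's bound and duality.
\end{proof}

\section{Homology of punctured configuration spaces}

\subsection{Summary}
In this section we work over $\C$. Let $V_m=\C[A^m]$, with the action \eqref{hurwitz}. Call a representation of $B_m$ \emph{admissible} if it is a summand of a sum of copies of $V_m$. Its restriction to a standard subgroup $B_{m'}$ is again admissible.

\begin{prop}\label{punctured}
There is $s\in(0,1/2]$, depending only on $N$, such that the following holds for large $n$. Let $\Sigma\subset\C$ be finite, and let $E$ be a monic squarefree polynomial of degree $u\le n/2$ with roots in $\Sigma$. Let $W$ be an admissible representation of $B_n$ without invariants, pulled back to $\Conf_{n-u}^\Sigma$ along $v\mapsto Ev$. Let $\cK$ be a tensor product of rank one local systems pulled back from $\C^\times$ along the maps $v\mapsto v(z)$, $z\in\Sigma$. Then
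\[
H_i(\Conf_{n-u}^\Sigma;W\otimes\cK)=0\qquad\text{for }i<sn .
\]
\end{prop}

We use the theorem of Landesman and Levy \cite[\S1.4]{LL} for the involutions in $A\rtimes\{\pm1\}$. It gives constants $I,J$ such that, for $m>Ij+J$, each component of the Hurwitz space has the same rational $H_j$ as $\Conf_m$. Equivalently, for admissible $W$ the natural map
\begin{equation}\label{LL}
H_j(B_m;W)\longrightarrow H_j(B_m;\C)\otimes W_{B_m}
\end{equation}
is an isomorphism in this range. For $m\ge2$, the group $H_j(B_m;\C)$ is $\C$ if $j\le1$ and is zero otherwise. For $j=1$ it is generated by a half twist.

\subsection{One puncture}
Fix $\tau\in\C^\times$ and $\epsilon\in\{0,1\}$. For a representation $W$ of $B_m$, let $K_k(W)$ be its coinvariants under the braids on the last $m-k-\epsilon$ strands. The braid $\sigma_{k+\epsilon-1}^{\pm1}\cdots\sigma_i^{\pm1}$ induces $\partial_i^\pm\colon K_k(W)\to K_{k-1}(W)$. Let $K(W)$ be the complex with differential
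\[
\partial=\sum_{i=1}^k(-1)^i(\partial_i^+-\tau\partial_i^-).
\]
Below the top degree, $H_k(K(\C))$ has dimension $1$ if $\tau=1$ and $0$ otherwise.

\begin{lem}\label{oneray}
There is $m_0$, depending only on $N$, such that $K(W)$ is exact in degrees $k\le m-m_0$ whenever $W$ is admissible without invariants.
\end{lem}

\begin{proof}
Let $R_m=A^m/B_m$. The invariants of $V_m$ form a summand of dimension $\#R_m$. So it is enough to prove that in this range
\begin{equation}\label{count}
\dim H_k(K(V_m))\le\#R_m\cdot\dim H_k(K(\C)).
\end{equation}

Let $[a]\colon R_m\to R_{m+1}$ be the operation of prefixing $a$. It satisfies $[a][b]=[a\tri b][a]$. The \emph{span} of an orbit is the smallest coset $\cc\subset A$ containing its entries. Let $R_m^\cc$ be the set of orbits with span $\cc$. For $a\in\cc$ and large $m$, the map $[a]\colon R_m^\cc\to R_{m+1}^\cc$ is surjective \cite[Proposition 3.4]{EVW}. These sets are finite, so it is eventually bijective. We choose $m_0$ so that all the maps inverted below are bijective.

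Put $k'=k+\epsilon$. A basis of $K_k(V_m)$ consists of the symbols $(y_1,\dots,y_{k'};r)$ with $r\in R_{m-k'}$, and
\begin{align*}
\partial_i^+(y;r)&=(y_1,\dots,y_{i-1},y_i\tri y_{i+1},\dots,y_i\tri y_{k'};[y_i]r),\\
\partial_i^-(y;r)&=(y_1,\dots,y_{i-1},y_{i+1},\dots,y_{k'};[y_i']r),
\end{align*}
where $y_i'=y_{k'}\tri(\cdots\tri(y_{i+1}\tri y_i))$. Filter by the size of the span of $r$. In the graded piece belonging to $\cc$, we have $[y]r=0$ for $y\notin\cc$. This piece is a direct sum of complexes $K'\oplus K''$, where $K'$ is spanned by the symbols with all $y_i\in\cc$, and $K''$ by the others.

\emph{The complex $K''$ is exact.} Let $y_b$ be the last entry outside $\cc$, and filter by the number $k'-b$ of entries after it. If $b\le k$, both faces $\partial_b^\pm$ vanish. So the graded differential involves only the faces $i<b$. Define
\[
H(y;r)=\frac1{\#\cc}\sum_{a\in\cc}(y_1,\dots,y_{b-1},a,a\tri y_b,\dots,a\tri y_{k'};[a]^{-1}r).
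\]
For $a,y\in\cc$ we have
\[
[y][a]^{-1}=[y\tri a]^{-1}[y],\qquad [a\tri y][a]^{-1}=[a]^{-1}[y].
\]
Together with $a\tri(x\tri y)=(a\tri x)\tri(a\tri y)$, these show that $\partial_i^\pm H=H\partial_i^\pm$ for $i<b$. For $\partial_i^+$ one reindexes the sum by $a\mapsto y_i\tri a$. Next, $\partial_b^+H$ is the identity. Finally $\partial_b^-H=0$, since $(a\tri y_b)\tri a\notin\cc$ as $N$ is odd, and the later entries preserve the complement of $\cc$. Hence $(-1)^bH$ contracts the graded complex.

\emph{The complex $K'$.} The orbit $[y_1]\cdots[y_{k'}]r\in R_m^\cc$ is preserved by all faces, and together with $y$ it determines $r$. So $K'$ is a sum of $\#R_m^\cc$ copies of the complex $L_k=\C[\cc^{k+\epsilon}]$ obtained by forgetting $r$.

Let $\Delta\subset A\rtimes\{\pm1\}$ be generated by the reflections $\rho_a=a\tri(\cdot)$ with $a\in\cc$. It acts diagonally on $L$. The homotopy $y\mapsto(a,y)$ shows that $\rho_a$ acts on $H_*(L)$ as $\tau$. Thus $L$ is exact unless $\tau=\pm1$.

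If $\tau=\pm1$, we may replace $L$ by its largest quotient $L_\tau$ on which all $\rho_a$ act as $\tau$. There $\partial_1^+=\tau\partial_1^-$, so the first entry is never removed. As $\Delta$ is finite and transitive on $\cc$, we get
\[
H_k(L)\cong(\C[\cc]\otimes H_{k-1}(L))_\tau\cong H_{k-1}(L)\qquad(k\ge1).
\]
The space $H_0(L)=\C[\cc^\epsilon]_\tau$ has dimension $1$ for $\tau=1$. It vanishes for $\tau=-1$, because $\rho_a$ fixes $a$. Summing over $\cc$ gives \eqref{count}.
\end{proof}

\subsection{Proof of Proposition \ref{punctured}}
Choose disjoint rays from the points $z_1,\dots,z_r$ of $\Sigma$ to infinity. For $\mathbf k=(k_1,\dots,k_r)$ with sum $k$, let $S_{\mathbf k}$ be the set of configurations having $k_j$ points on the $j$th ray. It is a cooriented submanifold of codimension $k$, homotopy equivalent to $\Conf_{n-u-k}$, and $\cK$ is trivial on it. Filtering by $k$ gives a spectral sequence
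\[
E^1_{k,j}=\bigoplus_{|\mathbf k|=k}H_j(S_{\mathbf k};W)\ \Longrightarrow\ H_{k+j}(\Conf^\Sigma_{n-u};W\otimes\cK).
\]
The differential $d^1$ is an alternating sum over the points on the rays. Each term pushes one point off its ray to either side, and the two sides are weighted by $1$ and $-\tau_j$. Here $\tau_j^{\pm1}$ is the monodromy of $\cK$ at $z_j$.

Write $K^\Sigma(W)$ for the row $j=0$. Take $s$ small. By \eqref{LL}, in total degrees at most $sn+1$ the row $j=1$ is another copy of $K^\Sigma(W)$ and the higher rows vanish. It therefore suffices to show that $K^\Sigma(W)$ is exact in degrees below $n-u-m_0$.

We induct on $r$. For $r=0$ the complex is $W_{B_n}=0$. Otherwise, erase $z_1$ and its ray. If $z_1$ is a root of $E$, let it become a moving point. The resulting inclusions of strata give a surjection of complexes
\[
K^\Sigma(W)\longrightarrow K(\C)\otimes K^{\Sigma\setminus\{z_1\}}(W)
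\]
in the degrees under consideration. Here $K$ is formed with $\tau=\tau_1$, and $\epsilon=1$ exactly when $E(z_1)=0$. The target is exact in the required range by induction.

Filter the kernel by $k_2+\dots+k_r$. The graded pieces are shifts of complexes $K(W')$, where $W'$ is the complement of the invariants in the restriction of $W$ to some $B_m$ with $m\ge n-u-k_2-\dots-k_r$. These are exact in the required range by Lemma \ref{oneray}. \qed

\section{Fourier coefficients via the Lefschetz trace formula}

\subsection{Summary}
Fix a nontrivial additive character $\psi$ of $\F_q$. For a linear form $\alpha$ on the polynomials of degree less than $n$, put
\[
\hat t(\alpha)=q^{-n}\sum_{f}t(f)\,\psi(-\alpha(f-x^n)),
\]
where $f$ runs over the monic polynomials of degree $n$.

A \emph{denominator} of $\alpha$ is an effective divisor $\dv(D)+e\infty$ on $\PP^1$ such that $\alpha$ kills every multiple of $D$ of degree less than $n-e$. Here $D$ is monic and $\dv(D)$ is its divisor of zeros. The \emph{rank} of $\alpha$ is the least degree of a denominator. Being a denominator is a linear condition on a binary form, so the rank does not change under field extension. Rank is subadditive, and at most $2q^{2k}$ forms have rank at most $k$.

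\begin{prop}\label{fourier}
Let $\alpha$ have rank $k$.
\begin{enumerate}
\item[(a)] We have $|\hat t(\alpha)|\le C^nq^{1-k/4}$.
\item[(b)] If $k\le n/2$, then $|\hat t(\alpha)|\le C^nq^{k/2-sn/2}$.
\item[(c)] If $k\le n/2$ and some denominator of degree $k$ has $e\ge1$ or $x^3\mid D$, then $|\hat t(\alpha)|\le C^nq^{k/2-n/3}$.
\end{enumerate}
\end{prop}

Using (b) for $k\le sn/2$ and (a) otherwise, we obtain
\begin{equation}\label{sup}
|\hat t(\alpha)|\le C^nq^{1-sn/8}\qquad\text{for all }\alpha.
\end{equation}

\subsection{Large rank}
We prove (a), and may assume $\alpha\ne0$. Let $X$ be the space of all polynomials of degree at most $n$, with the scaling action. Let $U\cong\Gm\times\Conf_n$ consist of the squarefree ones of degree $n$, and pull $\cL$ back to $U$. Given $c\in\F_q$, extend $\alpha$ to $X$ by $\alpha(x^n)=-c$, and let $X_0$ be the kernel.

Let $F\in X_0$ be nonzero with $\deg\sing(F)<k$. Then $\sing(F)$ is not a denominator, so $\alpha$ does not vanish on the binary forms divisible by $\sing(F)$. These form the tangent space at $F$ to the fibre of the map $d$. So $F$ is transverse, by Lemma \ref{local}. The remaining points have codimension at least $k/2-1$ in $X_0$. By Lemmas \ref{cone} and \ref{betti} and \eqref{trace},
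\[
\Bigl|\,q^{1-n}\sum_{\alpha(f-x^n)=c}t(f)-\hat t(0)\Bigr|\le C^nq^{1-k/4}.
\]
Multiply by $\psi(-c)$ and average over $c$ to obtain (a).

\subsection{Wild characters}
Fix a divisor $\dv(D)+e\infty$ of degree $k$, and let $\Sigma$ be the set of roots of $D$. Let $T$ be the connected algebraic group of dimension $k$ with
\[
T(\F_Q)=(\F_Q[x]/D)^\times\times\bigl(1+x^{-1}\F_Q[x^{-1}]\bmod x^{-e-1}\bigr).
\]
Equivalently, $T$ is the group of units along $\dv(D)+(e+1)\infty$ modulo constants. A monic $v$ prime to $D$ has a class $[v]=(v,\,v/x^{\deg v})\in T$, and $[vv']=[v][v']$.

Through the Lang isogeny, a character $\chi$ of $T(\F_Q)$ gives a multiplicative rank one sheaf on $T$. Let $\cK_\chi$ be its pullback along $v\mapsto[v]$. Call $\chi$ \emph{wild} if it is nontrivial on the unipotent radical of $T$, and \emph{tame} otherwise. Let $E$ be a monic squarefree divisor of $D$, put $m=n-\deg E$, and let $\cM_\chi$ be the sheaf $\cL\otimes\cK_\chi$ on $\Conf_m^\Sigma$, with $\cL$ pulled back along $v\mapsto Ev$.

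\begin{lem}\label{wild}
If $\chi$ is wild, then $H^i(\Conf_m^\Sigma,\cM_\chi)=0$ for $i<(1-1/p)m$.
\end{lem}

\begin{proof}
Work over $\Fb$. There are a point $z\in\Sigma\cup\{\infty\}$, a coordinate $\xi$ on $\PP^1$ vanishing at $z$, and $\nu\ge1$, with the following property. The character sheaf is trivial on the units at $z$ congruent to $1$ modulo $\xi^{\nu+1}$, and nontrivial on the line $1+w\xi^\nu$, $w\in\A^1$. Let $K=Rj_*\cM_\chi[m]$, where $j\colon\Conf_m^\Sigma\to\PP^m$. This is a perverse sheaf.

We claim that the stalk of $K$ vanishes at any divisor whose multiplicity $r$ at $z$ is prime to $p$. Since $K$ is a summand of the corresponding pushforward from $\overline X$, it suffices to show that $R\bar\jmath_*\cM_\chi$ vanishes at each point $\bar x\in\overline X$ above this divisor. Here $\bar\jmath$ is the inclusion of the interior.

Let $\theta_w$ replace each of the $r$ roots near $z$, with coordinate $\xi=a$, by $a+wa^{\nu+1}$, and let it fix the other roots. It multiplies each of these coordinates, and each difference of two of them, by a unit which equals $1$ when they all vanish. So $\theta$ lifts to the blow-up. We obtain a smooth map $\theta$ to $\overline X$ from a neighbourhood of $\{\bar x\}\times\A^1$ in $\overline X\times\A^1$. It contracts this line to $\bar x$, and multiplies each boundary coordinate by a unit equal to $1$ on the line.

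By tameness, $\cL$ is a sum of Kummer sheaves in the boundary coordinates near $\bar x$. Hence $\theta^*\cL\cong\mathrm{pr}^*\cL$ on the henselization along the line. On the other hand, each moved root multiplies the class in $T$ by
\[
\frac{\xi-a-wa^{\nu+1}}{\xi-a}\equiv1+w(a^\nu+a^{\nu-1}\xi+\dots+\xi^\nu)\pmod{\xi^{\nu+1}}.
\]
At the other points of the modulus this function is regular at $a=0$, with value $1$. Therefore $\theta^*\cK_\chi\cong\mathrm{pr}^*\cK_\chi\otimes\mathcal N$, where $\mathcal N$ is lisse near the line. On the line, $\mathcal N$ is the character sheaf evaluated at $1+rw\xi^\nu$, which is nonconstant because $p\nmid r$. By smooth base change, the constant complex on $\A^1$ with value $(R\bar\jmath_*\cM_\chi)_{\bar x}$ is isomorphic to its twist by $\mathcal N$. So it is zero, proving the claim.

Let $\Lambda_r\subset\PP^m$ be the linear subspace of divisors with multiplicity at least $r$ at $z$. If $K|_{\Lambda_{bp}}\in\pD^{\ge-b}$, then $K|_{\Lambda_{bp+1}}\in\pD^{\ge-b-1}$. By the claim, the latter is supported on $\Lambda_{(b+1)p}$. By induction $K|_{\Lambda_{bp}}\in\pD^{\ge-b}$ for all $b$. As $\Lambda_{bp}\setminus\Lambda_{bp+1}$ is affine, Artin vanishing shows that its compactly supported cohomology with coefficients in $K$ lies in degrees at least $-b\ge-m/p$. The complex $K$ vanishes outside these strata, so $H^i(\PP^m,K)=0$ for $i<-m/p$.
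\end{proof}

\subsection{Small rank}
We prove (b) and (c). Fix a denominator of degree $k\le n/2$. Let $\hat t_Q(\alpha)$ be the Fourier coefficient formed over an extension $\F_Q$ of $\F_q$. We first bound it with constants that may depend on everything except $Q$.

Sort the squarefree $f$ by $E=\gcd(f,D)$, and write $f=Ev$ with $v\in\Conf_m^\Sigma(\F_Q)$. The phase in the definition of $\hat t_Q(\alpha)$ is then a function $\Psi$ of $[v]\in T(\F_Q)$, of absolute value $1$. Expand $\Psi=\sum_\chi b_\chi\chi$. By Parseval, $\sum_\chi|b_\chi|\le Q^{k/2}$.

The Betti numbers of $\cM_\chi$ are bounded independently of $Q$ and $\chi$. Indeed, on the ordered cover $\cK_\chi$ is an external power of a rank one sheaf on a fixed curve with bounded Swan conductors, so the complexity estimates of \cite[\S\S6--7]{QST} apply. For tame $\chi$, the sheaf $\cK_\chi$ is a product of Kummer sheaves in the values $v(z)$. So Proposition \ref{punctured} applies through the comparison in \S\ref{setup}. For wild $\chi$ we use Lemma \ref{wild} and $p\ge3$. By \eqref{trace},
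\[
Q^{-n}\sum_vt(Ev)\chi([v])\ll\begin{cases}Q^{-sn/2}&\text{if $\chi$ is tame,}\\ Q^{-n/3}&\text{if $\chi$ is wild.}\end{cases}
\]
Hence $\hat t_Q(\alpha)\ll Q^{k/2-sn/2}$.

In case (c) only wild characters occur. If $e\ge1$, minimality of the denominator gives $\alpha(Dx^{n-k})\ne0$. Multiplying $[v]$ by $1+wx^{-e}$ at $\infty$ then changes $\alpha(f-x^n)$ by a nonzero multiple of $w$. If $D$ vanishes to order $r\ge3$ at $0$, minimality gives $\alpha(D/x)\ne0$. The same conclusion then holds for multiplication by $1+wx^{r-1-\mathrm{ord}_0E}$ at $0$. These multipliers lie in the unipotent radical, so $\Psi$ has mean zero on each of its cosets. Thus $\hat t_Q(\alpha)\ll Q^{k/2-n/3}$ in case (c).

Finally, by Lemma \ref{betti}, we have $\hat t_{q^a}(\alpha)=\sum_j\pm\beta_j^a$ for all $a\ge1$, with at most $C^n$ terms. After cancelling equal terms of opposite sign, a bound $\ll q^{-\kappa a}$ for all $a$ forces every $|\beta_j|\le q^{-\kappa}$. Taking $a=1$ proves (b) and (c). \qed

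\section{Curves with independent coefficients}

\subsection{Nearly orthogonal columns}
Fix $1\le h<n$. Let $P_-$ be the span of $1,\dots,x^{h-1}$, and $P_+$ the span of $x^h,\dots,x^{n-1}$. Write $\alpha=(\xi,\eta)$, where $\xi$ and $\eta$ are the restrictions to $P_-$ and $P_+$. The Gram matrix of the columns of $\hat t$ is
\[
\Gamma(\eta,\eta')=\sum_\xi\hat t(\xi,\eta)\overline{\hat t(\xi,\eta')} .
\]

\begin{prop}\label{gram}
We have $\sum_{\eta\ne\eta'}|\Gamma(\eta,\eta')|^2\le C^nq^{1/2-h/8}$.
\end{prop}

\begin{proof}
Let $X$ be the affine space of triples $(f_1,f_2,l)$, with $f_1,f_2$ monic of degree $n$ and $l\in P_+$. Let $X_0\subset X$ be defined by $f_1-f_2\in P_-$. Consider the function
\[
t(f_1)\,t(f_1+l)\,t(f_2)\,t(f_2+l).
\]
By Fourier inversion, its mean on $X_0(\F_q)$ is $\sum_{\eta,\eta'}|\Gamma(\eta,\eta')|^2$, and its mean on $X(\F_q)$ is $\sum_\eta\Gamma(\eta,\eta)^2$. We must bound the difference.

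Let $U\subset X$ be the locus where all four polynomials are squarefree, and let $\cM$ be the tensor product of the four pullbacks of $\cL$. Let $a\in\Gm$ act on polynomials by $f(x)\mapsto a^{2n}f(x/a^2)$. This action has positive weights on $X$, with origin $(x^n,x^n,0)$, and it preserves $X_0$. It lifts to the curves by $(x,y)\mapsto(a^2x,a^ny)$, so $\cM$ is equivariant.

Consider a point of $X_0$ at which
\[
e=\deg\sing(f_2)+\deg\sing(f_2+l)\le h .
\]
\'Etale locally near this point, let $d$ and $d'$ be the monic factors of $f_2$ and $f_2+l$ given by the map $d$ of Lemma \ref{local}. For $w$ in the span of $x^{h-e},\dots,x^{n-e-1}$, put
\[
\Theta(f_1,f_2,l;w)=(f_1,\ f_2+w\,dd',\ l),\qquad(f_1,f_2,l)\in X_0 .
\]
The coefficients of $x^h,\dots,x^{n-1}$ in $w\,dd'$ are a unitriangular function of $w$. So $\Theta$ is an \'etale map to $X$ at $w=0$. Varying $w$ changes none of $f_1$, $l$, $d$, $d'$. By Lemma \ref{local}, the pullback of $(U,\cM)$ under $\Theta$ comes from $X_0$. Hence the point is transverse.

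At any other point of $X_0$, one of $\sing(f_2)$ and $\sing(f_2+l)$ has degree greater than $h/2$. Both $f_2$ and $f_2+l$ are surjective affine-linear functions on $X_0$, so this locus has codimension at least $h/4$. By Lemma \ref{cone}, the terms of \eqref{trace} for $U$ and for $U\cap X_0$ agree when $i<h/4-1$. Lemma \ref{betti} bounds the rest.
\end{proof}

Now let $f$ have independent coefficients, and put $\hat\mu(\alpha)=\E\,\psi(\alpha(f-x^n))$. Then
\[
\E\,t(f)=\sum_\alpha\hat t(\alpha)\hat\mu(\alpha),\qquad\hat\mu(\xi,\eta)=\hat\mu(\xi,0)\,\hat\mu(0,\eta).
\]
Let $\mathcal H$ be any set of columns. Apply Cauchy--Schwarz in $\xi$, and bound the off-diagonal part of $\Gamma$ by its Hilbert--Schmidt norm. Proposition \ref{gram} gives
\begin{equation}\label{bilinear}
\Bigl|\sum_{\eta\in\mathcal H}\sum_\xi\hat t(\xi,\eta)\hat\mu(\xi,\eta)\Bigr|^2\le\Bigl(\sum_\alpha|\hat\mu(\alpha)|^2\Bigr)\Bigl(\max_{\eta\in\mathcal H}\Gamma(\eta,\eta)+C^nq^{1/4-h/16}\Bigr).
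\end{equation}

\subsection{Squarefree members}

\begin{lem}\label{squarefree}
In the setting of Theorem \ref{main}, or for $f$ uniform on a set $\mathcal F$ as in Theorem \ref{subspace} with a squarefree member, $f$ is squarefree with probability at least $4^{-n}$.
\end{lem}

\begin{proof}
We use the footprint bound \cite{GH}. Suppose that a polynomial has leading monomial $\prod c_i^{e_i}$ for some monomial order, with $e_i<\#S_i$. The functions on its zero set in $\prod S_i$ are spanned by the monomials which have exponents below $\#S_i$ and are not divisible by $\prod c_i^{e_i}$. So the polynomial is nonzero on a proportion at least $\prod(1-e_i/\#S_i)\ge2^{-\sum e_i}$ of the grid.

The discriminant has degree $2n-2$ in the $c_i$. In Theorem \ref{subspace}, identify $\mathcal F$ with a grid, and reduce the discriminant modulo the equations of the grid. The result is nonzero and has degree at most $2n-2$, so the bound applies.

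In Theorem \ref{main}, each $c_i$ has masses at most $1/3$ when $q$ is large. So its law is a mixture of uniform laws on sets of three elements, and we may assume $\#S_i=3$. Order monomials in the $c_i$ by their lexicographically leading monomial in the roots of $f$. The leading term of the discriminant is then $\pm c_1^2\cdots c_{n-1}^2$, and the bound applies again.
\end{proof}

Thus it suffices in each theorem to prove $|\E\,t(f)|\le C^nq^{3-\kappa n}$ for some $\kappa>0$ depending only on $N$. We then divide by the probability of being squarefree, take $\sigma\le\kappa$, and choose $q_0$ and $g_0$ large.

\subsection{Proof of Theorem \ref{main}}
Put $\delta=1/1000$ and $h=\lfloor n/40\rfloor$. Let $\hat\mu_i$ be the Fourier transform of the law of $c_i$, and write $\alpha_i=\alpha(x^i)$. Then $\hat\mu(\alpha)=\prod_i\hat\mu_i(\alpha_i)$, and Parseval gives
\begin{equation}\label{parseval}
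\sum_{a\in\F_q}|\hat\mu_i(a)|^2\le q^\delta .
\end{equation}
Call a column $\eta$ \emph{minor} if $(\xi,\eta)$ has rank greater than $3h$ for every $\xi$.

\emph{Minor columns.} By Proposition \ref{fourier}(a), these satisfy $\Gamma(\eta,\eta)\le C^nq^{2-h/2}$. By \eqref{bilinear} and \eqref{parseval}, their total contribution to $\E\,t(f)$ is at most
\[
C^n\bigl(q^{\delta n+2-h/16}\bigr)^{1/2}\le C^nq^{2-n/4000}.
\]

Every form $(\xi,0)$ has denominator $\dv(x^h)$. So all $\alpha$ in the remaining columns have rank at most $4h$. We bound the sum of $|\hat t(\alpha)\hat\mu(\alpha)|$ over all forms of rank at most $4h$, in two parts.

\emph{Forms covered by Proposition \ref{fourier}(c).} There are at most $2q^{8h}$ of them, so they contribute at most
\[
C^nq^{8h+2h-n/3}\le C^nq^{-n/12}.
\]

\emph{The other forms.} Let $\mathfrak M_k$ be the set of those of rank $k\le4h$. Such a form has a denominator of degree $k$ with $e=0$ and $x^3\nmid D$. So $(\alpha_i)_{2\le i<n}$ satisfies a linear recurrence of order at most $k$ which can be run in both directions. The difference of two such sequences satisfies one of order at most $2k$. Hence the values $\alpha_i$ at any $2k$ consecutive indices $i\ge2$ determine $\alpha\in\mathfrak M_k$ up to $q^2$ choices.

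Choose two disjoint windows $I_1,I_2\subset[2,n)$ of $2k$ consecutive indices. By Cauchy--Schwarz and \eqref{parseval},
\[
\sum_{\alpha\in\mathfrak M_k}|\hat\mu(\alpha)|\le\prod_{j=1,2}\Bigl(\sum_{\alpha\in\mathfrak M_k}\prod_{i\in I_j}|\hat\mu_i(\alpha_i)|^2\Bigr)^{1/2}\le q^{2+2k\delta}.
\]
The geometric mean of \eqref{sup} and Proposition \ref{fourier}(a) gives $|\hat t(\alpha)|\le C^nq^{1-k/8-sn/16}$ on $\mathfrak M_k$. Since $2\delta<1/8$, these forms contribute at most $C^nq^{3-sn/16}$ in all.

We may therefore take $\kappa=\min(s/16,1/4000)$. \qed

\subsection{Proof of Theorem \ref{subspace}}
Take $\sigma\le s/1000$, and let $f$ be uniform on $\mathcal F$. If $\mathcal F$ is an affine subspace, then $\hat\mu$ is supported on at most $q^{\sigma n}$ forms. So \eqref{sup} gives $|\E\,t(f)|\le C^nq^{1+\sigma n-sn/8}$.

If $\mathcal F$ is a box, the coefficients are independent and $\sum_\alpha|\hat\mu(\alpha)|^2\le q^{\sigma n}$. Take $h=\lfloor sn/8\rfloor$. By \eqref{sup}, every column has $\Gamma(\eta,\eta)\le C^nq^{2-sn/8}$. So \eqref{bilinear} gives
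\[
|\E\,t(f)|^2\le C^nq^{2+\sigma n-sn/128}.
\]
In both cases $\kappa=s/1000$ works. \qed

\section{Applications}

\subsection{The distribution of class groups}
Since the exponent in Theorem \ref{main} does not depend on $G$, a single hypothesis on the coefficients controls any finite set of moments.

\begin{cor}
Let $\ell$ be an odd prime, $B$ a finite abelian $\ell$-group, and $\varepsilon>0$. Let $q$ be odd with $\ell\nmid q(q-1)$, and let $q$ and $g$ be large in terms of $\ell$, $B$ and $\varepsilon$. If $f$ is distributed as in Theorem \ref{main}, then
\[
\Bigl|\Prob\bigl(J_f(\F_q)[\ell^\infty]\cong B\mid f\text{ squarefree}\bigr)-\frac{\prod_{i\ge1}(1-\ell^{-i})}{\#\Aut(B)}\Bigr|<\varepsilon .
\]
\end{cor}

\begin{proof}
For a constant $\ell$-group scheme $G$, the condition $\ell\nmid q-1$ forces $\omega_G=0$. Then $\sur(f)$ is the number of surjections $J_f(\F_q)\to G$. By \cite[Proposition 8.3]{EVW}, the conclusion holds for any probability measure whose moments are close enough to $1$ on a finite list of groups, depending only on $\ell$, $B$ and $\varepsilon$. Apply Theorem \ref{main} to each group in this list.
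\end{proof}

\subsection{Subfields}

\begin{prop}\label{subfield}
Theorem \ref{main} is false for $N$ an odd prime if $q^{-0.999}$ is replaced by $q^{-1/2}$.
\end{prop}

\begin{proof}
Let $q=q_1^2$ with $q_1$ large, and take the $c_i$ uniform on $\F_{q_1}$. Let $G=\Z/N$. Let $G'$ be its Weil restriction to $\F_{q_1}$, which is the product of $\Z/N$ and its quadratic twist. Then $\sur(f)$ counts the nonzero homomorphisms $J_f[N]\to G'$ over $\F_{q_1}$. Each is a surjection onto one of the three nonzero subgroup schemes of $G'$. By Theorem \ref{main} over $\F_{q_1}$ with uniform coefficients, the average of $\sur(f)$ tends to a limit which is at least $3$.
\end{proof}

\begin{thebibliography}{EVW}
\bibitem[AC]{AC} N. A'Campo, \emph{Tresses, monodromie et le groupe symplectique}, Comment. Math. Helv. 54 (1979).
\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein, P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).
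\bibitem[BKK]{BKK} L. Bary-Soroker, D. Koukoulopoulos, G. Kozma, \emph{Irreducibility of random polynomials: general measures}, Invent. Math. 233 (2023).
\bibitem[CL]{CL} H. Cohen, H. W. Lenstra, \emph{Heuristics on class groups of number fields}, Lecture Notes in Math. 1068 (1984).
\bibitem[Del]{Del} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES 52 (1980).
\bibitem[EG]{EG} P. Etingof, M. Gra\~na, \emph{On rack cohomology}, J. Pure Appl. Algebra 177 (2003).
\bibitem[Ell]{Ell} J. Ellenberg, \emph{Recent progress around Cohen--Lenstra heuristics}, arXiv:2606.06024.
\bibitem[EVW]{EVW} J. Ellenberg, A. Venkatesh, C. Westerland, \emph{Homological stability for Hurwitz spaces and the Cohen--Lenstra conjecture over function fields}, Ann. of Math. 183 (2016).
\bibitem[FM]{FM} W. Fulton, R. MacPherson, \emph{A compactification of configuration spaces}, Ann. of Math. 139 (1994).
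\bibitem[GH]{GH} O. Geil, T. H{\o}holdt, \emph{Footprints or generalized Bezout's theorem}, IEEE Trans. Inform. Theory 46 (2000).
\bibitem[Ka]{Katz} N. Katz, \emph{Sums of Betti numbers in arbitrary characteristic}, Finite Fields Appl. 7 (2001).
\bibitem[LL1]{LL} A. Landesman, I. Levy, \emph{The Cohen--Lenstra moments over function fields via the stable homology of non-splitting Hurwitz spaces}, arXiv:2410.22210.
\bibitem[LL2]{LL2} A. Landesman, I. Levy, \emph{The stable homology of Hurwitz modules and asymptotic moments of Selmer groups}, preprint (2025).
\bibitem[LT]{LT} M. Lipnowski, J. Tsimerman, \emph{Cohen Lenstra heuristics for \'etale group schemes and symplectic pairings}, arXiv:1610.09304.
\bibitem[Ma]{Ma} Z. Y. Ma, \emph{Optimal homological stability: bounding secondary terms of Cohen--Lenstra moments and $S_d$-fields over $\F_q[t]$}, arXiv:2611.23721.
\bibitem[Sa]{Saw} W. Sawin, \emph{Square-root cancellation for sums of factorization functions over short intervals in function fields}, Duke Math. J. 170 (2021).
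\bibitem[SFFK]{QST} W. Sawin, A. Forey, J. Fres\'an, E. Kowalski, \emph{Quantitative sheaf theory}, J. Amer. Math. Soc. 36 (2023).
\bibitem[Sp]{Spr} T. A. Springer, \emph{A purity result for fixed point varieties in flag manifolds}, J. Fac. Sci. Univ. Tokyo 31 (1984).
\bibitem[Wo]{Wood} M. M. Wood, \emph{Random integral matrices and the Cohen--Lenstra heuristics}, Amer. J. Math. 141 (2019).
\end{thebibliography}

\end{document}
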